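\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dn}{\Delta_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\begin{frontmatter}
\title{The optimal estimation error for occupation time functionals of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The estimation of $\int_0^Tf(X_r)dr$ from discrete observations of a stationary Markov process is studied over the class of all estimators. Under a Poincar\'e-type inequality for the transition probabilities, the minimal $L^2$-error is determined up to constants for every square integrable $f$, in terms of the resolvent of the generator. Neither reversibility nor normality is needed. In its basic form the inequality is also necessary, once the integrand may depend on time. Under a curvature bound the constants are explicit, independent of the dimension and asymptotically sharp. Examples include diffusions with measurable coefficients, jump processes, diffusions on fractals and stochastic partial differential equations.
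\end{abstract}
\end{frontmatter}

\section{Introduction}

Inference for a Markov process often rests on functionals of its whole path, although the path is recorded only at discrete times. The basic example is the \emph{occupation time functional}
\[
\Gamma_T(f)=\int_0^Tf(X_r)\,dr ,
\]
where $X$ takes values in a Polish space $\cS$ and $f:\cS\to\R$ is measurable. For $f=\I_A$ this is the time spent in $A$. Such functionals occur in nonparametric statistics, in the pricing of path dependent options and in the numerical analysis of stochastic differential equations. Given observations at the times $k\Dn$, $\Dn=T/n$, the usual approximation is the Riemann-sum estimator
\[
\hat\Gamma_{T,n}(f)=\Dn\sum_{k=1}^nf(X_{(k-1)\Dn}).
\]

Upper bounds for its error were obtained for indicators, H\"older functions and bounded functions in \cite{NO,KMN,GKK}. Altmeyer and Chorowski \cite{AC} traced these rates to a common source. If $X$ is stationary with invariant measure $\mu$ and self-adjoint generator $L$, and $\mathcal D^s(L)=\dom(|L|^{s/2})$, then
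\begin{equation}\label{eq:AC}
\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_{L^2(\P)}\le C\,\||L|^{s/2}f\|_\mu\sqrt T\,\Dn^{\frac{1+s}2},\qquad 0\le s\le1 .
\end{equation}
A bound for one estimator leaves open whether the spaces $\mathcal D^s(L)$ describe the problem or only the method. This is decided by the \emph{optimal error}
\[
e_{T,n}(f)=\inf_{\hat\Gamma}\|\Gamma_T(f)-\hat\Gamma\|_{L^2(\P)},
\]
where $\hat\Gamma$ runs through all measurable functions of $X_0,X_{\Dn},\dots,X_T$. These may depend on $f$ and on the law of $X$.

Much less is known about $e_{T,n}(f)$. For Brownian motion, Ngo and Ogawa \cite{NO} prove the lower bound $n^{-3/4}$ for a half-line. Also for Brownian motion, Altmeyer \cite{A21} constructs a function in the Sobolev space $H^s$ for which the rate in \eqref{eq:AC} is sharp up to a logarithm, and in \cite{A23} he finds the exact asymptotics for $f\in H^1$. Occupation and local times of Brownian motion and stable processes are treated in \cite{IP,AL,AJP}. Related lower bounds for scalar equations with drifts of Weierstrass type are proved in \cite{EMY}. These works rely on explicit Brownian bridges, self-similarity or Fourier analysis, none of which is available for a general Markov process.

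In this paper we determine the optimal error for every $f\in L^2(\mu)$ and a large class of Markov processes. The answer is
\begin{equation}\label{eq:answer}
e_{T,n}(f)^2\asymp T\,\langle-Lg,g\rangle_\mu,\qquad g=(\Dn^{-1}-L)^{-1}f,
\end{equation}
with constants that do not depend on $f$, $T$ or $n$. The generator need not be self-adjoint or normal. For reversible processes it follows that the spaces $\mathcal D^s(L)$, $0<s<1$, are exactly the approximation spaces of the problem.

Some hypothesis is unavoidable: we exhibit a reversible diffusion for which $\Gamma_T(f)$ can be computed without error from $X_0$ and $X_T$. We identify the relevant property as a bound on the maximal correlation between $X_s$ and $X_t$, given $X_0$. It is a finite-step version of the Poincar\'e inequality for heat kernel measures (see \cite[Section 4.7]{BGL}). For time dependent integrands it is necessary and sufficient.

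The proof makes no use of the law of the bridges. The conditional expectation of the error of any estimator is a martingale of the form $\Gamma_t(f)-w_t(X_t)$. Since $\Gamma_t(f)$ has no quadratic variation, a small error forces $w_t$ to have small energy. By the Poincar\'e inequality, $w_t(X_t)$ is then almost deterministic, and so is $\Gamma_t(f)$.

Section \ref{sec:main} states the results, and Section \ref{sec:ex} applies them to concrete processes. All theorems are proved in Section \ref{sec:proofs}. The appendix collects the identities for variances and semigroups that are used there.

\section{A general two-sided bound}\label{sec:main}

Throughout, $X$ is a time-homogeneous Markov process with c\`adl\`ag paths in $\cS$. Its law when $X_0=x$ is $\P_x$, and its transition function is $(P_t)_{t\ge0}$. Unless stated otherwise, $X$ is started in an invariant probability measure $\mu$, and $\P$ denotes this law. We write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(\mu)$, and $L$ for the generator on $L^2(\mu)$. Put
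\[
\En(g)=\langle-Lg,g\rangle_\mu\quad(g\in\dom(L)),\qquad \V_tg=P_t(g^2)-(P_tg)^2 .
\]
Thus $\V_tg(x)$ is the variance of $g(X_t)$ under $\P_x$. If $L$ is self-adjoint, then $\En$ extends to $\mathcal D^1(L)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\begin{assumption}\label{ass}
There are $\kappa\ge1$, $h_0>0$ and an integer $\ell\ge0$ such that for all $0<r\le h\le h_0$, $h\le s\le2h$, $x\in\cS$ and bounded Borel functions $g$
\begin{align}
\V_sg(x)&\le\kappa\,\frac hr\,P_{s+\ell h-r}\V_rg(x),\label{eq:A1}\\
P_s(x,\cdot)&\le\kappa\,P_{s+\ell h}(x,\cdot).\label{eq:A2}
\end{align}
\end{assumption}

The basic case is $\ell=0$. Then \eqref{eq:A2} is trivial, and \eqref{eq:A1} says that the last $r$ units of time produce at least a proportional share of the variance of $g(X_s)$. Equivalently, for all bounded continuous $g,\tilde g$,
\begin{equation}\label{eq:corr}
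\operatorname{Cov}_x\big(\tilde g(X_{s-r}),g(X_s)\big)^2\le\Big(1-\frac r{\kappa h}\Big)\V_{s-r}\tilde g(x)\,\V_sg(x).
\end{equation}
For a diffusion, the limit $r\to0$ gives a Poincar\'e inequality for the measure $P_s(x,\cdot)$. A delay $\ell>0$ is useful when only rough bounds on the heat kernel are known.

The estimator that attains the optimal error is the Riemann sum of the averaged function
\[
f_{\Dn}=\Dn^{-1}\int_0^{\Dn}P_rf\,dr .
\]

\begin{thm}\label{thm:main}
Grant Assumption \ref{ass} and let $\Dn\le h_0/\log(8\kappa)$. There is a constant $c>0$, depending only on $\kappa$ and $\ell$, such that for all $f\in L^2(\mu)$, with $g=(\Dn^{-1}-L)^{-1}f$,
\[
c\,T\En(g)\le e_{T,n}(f)^2\le\|\Gamma_T(f)-\hat\Gamma_{T,n}(f_{\Dn})\|_{L^2(\P)}^2\le18\kappa\,T\En(g).
\]
The lower bound also holds for estimators based on observations at any $n+1$ deterministic times.
\end{thm}

The quantity $2T\En(g)$ is the variance of the resolvent martingale of Kipnis and Varadhan \cite{KV}. In their work the resolvent parameter tends to zero, whereas here it is the sampling frequency. If $L$ is normal with spectral measure $(E_\lambda)$, then the theorem reads
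\begin{equation}\label{eq:normal}
e_{T,n}(f)^2\asymp T\Dn^2\int_{\sigma(L)}\frac{-\operatorname{Re}\lambda}{1+\Dn^2|\lambda|^2}\,d\langle E_\lambda f,f\rangle_\mu .
\end{equation}
For reversible processes this gives a converse to \eqref{eq:AC} that covers all estimators. We call a sampling scheme \emph{sequential} if each observation time is a measurable function of the observations already made. The times need not increase.

\begin{cor}\label{cor:rev}
Grant Assumption \ref{ass} and let $L$ be self-adjoint. Let $f\in L^2(\mu)$, $0<s\le1$ and $\omega(t)=\E|f(X_t)-f(X_0)|^2$.
\begin{enumerate}
\item[(i)] For fixed $T$, $e_{T,n}(f)=O(n^{-(1+s)/2})$ if and only if $\omega(t)=O(t^s)$ as $t\to0$. In this case $\hat\Gamma_{T,n}(f)$ attains the rate.
\item[(ii)] For fixed $T$ and $s<1$, $f\in\mathcal D^s(L)$ if and only if $\sum_nn^se_{T,n}(f)^2<\infty$.
\item[(iii)] If $\omega(t)\asymp t^s$ as $t\to0$, then for small $\Dn$, uniformly in $T$,
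\[
e_{T,n}(f)\asymp\|\Gamma_T(f)-\hat\Gamma_{T,n}(f)\|_{L^2(\P)}\asymp\sqrt T\,\Dn^{\frac{1+s}2}.
\]
\item[(iv)] If in addition $\E|f(X_t)-f(X_0)|^4=O(t^{2s})$, then the lower bound in (iii) holds for all sequential schemes with $n+1$ observations.
\end{enumerate}
\end{cor}

Stationarity can be relaxed.

\begin{cor}\label{cor:init}
In the setting of Theorem \ref{thm:main}, let $f$ be bounded and let $X_0$ have law $\eta$. If $\eta P_{T/2}\ge p\mu$, then $e_{T,n}(f)^2\ge pc\,T\En(g)$. If $\eta\le p'\mu$, then $e_{T,n}(f)^2\le18p'\kappa\,T\En(g)$.
\end{cor}

We turn to the role of Assumption \ref{ass}. The estimator $\hat\Gamma_{T,n}(f_{\Dn})$ predicts the integral over each sampling interval from the left endpoint. Theorem \ref{thm:main} says that knowing the right endpoint as well gains only a constant factor. The next result characterizes this property when integrands may depend on time, that is, for $\Gamma_t(f)=\int_0^tf(r,X_r)dr$. No invariant measure is needed.

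\begin{thm}\label{thm:iff}
Fix $x\in\cS$ and $\delta>0$. Let $\kappa_*\in[0,\infty]$ be the smallest constant such that
\[
\V_tg(x)\le\kappa_*\frac\delta r\,P_{t-r}\V_rg(x)
\]
for all $0<r\le t\le\delta$ and bounded Borel $g$. Let $C_*\in[0,\infty]$ be the smallest constant such that
\[
\frac1\delta\int_0^\delta\Var_x(\Gamma_t(f))\,dt\le C_*\inf_\phi\E_x|\Gamma_\delta(f)-\phi(X_\delta)|^2
\]
for all bounded Borel $f:[0,\delta]\times\cS\to\R$. Then
\[
\sqrt{C_*}\le1+\sqrt{\kappa_*},\qquad\sqrt{\kappa_*}\le3+2\sqrt{C_*}.
\]
\end{thm}

Hence Assumption \ref{ass} holds with $\ell=0$ if and only if $C_*$ is bounded uniformly in $x$ and small $\delta$. For time independent integrands we do not claim necessity, but Section \ref{sec:counter} shows that the assumption cannot be dropped.

Finally, we obtain sharp constants under a stronger condition. Suppose that for some $K\ge0$, all $r,t\ge0$ and all bounded Borel $g$
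\begin{equation}\label{eq:G}
\V_r(P_tg)\le e^{2Kt}P_t\V_rg .
\end{equation}
This is an integrated form of the Bakry--\'Emery gradient bound. Let
\[
\hat\Theta_{T,n}(f)=\hat\Gamma_{T,n}(f)+\tfrac12\Dn\big(f(X_T)-f(X_0)\big)
\]
be the trapezoidal rule.

\begin{thm}\label{thm:sharp}
Suppose \eqref{eq:G}. Then Assumption \ref{ass} holds for every $h_0$, with $\ell=0$ and $\kappa=3e^{4Kh_0}$. For all $f\in L^2(\mu)$, $T$ and $n$,
\begin{equation}\label{eq:sharp}
e_{T,n}(f)^2\ge\frac{\|\Gamma_T(f)-\hat\Gamma_{T,n}(f_{\Dn})\|_{L^2(\P)}^2}{2(1+e^{2K\Dn})}.
\end{equation}
If $f\in\dom(L)$, or if $L$ is self-adjoint and $f\in\mathcal D^1(L)$, then for fixed $T$
\[
\lim_{n\to\infty}\Dn^{-2}e_{T,n}(f)^2=\lim_{n\to\infty}\Dn^{-2}\|\Gamma_T(f)-\hat\Theta_{T,n}(f)\|_{L^2(\P)}^2=\frac T6\En(f).
\]
\end{thm}

For $K=0$, no estimator can do better than halve the error of $\hat\Gamma_{T,n}(f_{\Dn})$, whatever $f$, $T$, $n$ and the dimension. The factor two is attained as $n\to\infty$ for $f\in\dom(L)$ with $\En(f)>0$. The last assertion says that the trapezoidal rule is efficient, which was shown for Brownian motion in \cite{A23}.

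\section{Examples}\label{sec:ex}

We verify Assumption \ref{ass} for jump processes, for smooth diffusions, for processes with heat kernel bounds and for some infinite dimensional systems. We then show what can go wrong without it.

\subsection{Markov jump processes and L\'evy processes}

Let $L=q(\Pi-I)$ for a Markov kernel $\Pi$ and $q>0$. Put $\gamma(y)=\int(g(z)-g(y))^2\Pi(y,dz)$. Conditioning on the number of jumps and using the Cauchy--Schwarz inequality gives
\[
\V_sg\le\sum_{k\ge1}e^{-qs}\frac{(qs)^k}{k!}\,k\sum_{j<k}\Pi^j\gamma\le qs\sum_{j\ge0}\frac{(qs)^j}{j!}\Pi^j\gamma=qs\,e^{qs}P_s\gamma .
\]
Moreover $\V_rg\ge qre^{-2qr}\gamma$, and $P_s\le e^{q(t-s)}P_t$ for $t\ge s$. So Assumption \ref{ass} holds with $h_0=1/q$, $\ell=1$ and $\kappa=2e^5$, for any $\Pi$.

Now let $X=X_0+Z$ for a L\'evy process $Z$ on an abelian Polish group, and let $Z'$ be an independent copy of $Z$. Then $P_tg(x+Z_r)=\E[g(x+Z_t'+Z_r)\,|\,Z_r]$, and Jensen's inequality gives \eqref{eq:G} with $K=0$. For the corresponding bound on maximal correlations see \cite{DKS}. On a compact group all results apply, with $\mu$ the Haar measure. On $\R^d$, Theorem \ref{thm:iff} applies to every starting point.

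\subsection{Diffusions with smooth coefficients}\label{sec:smooth}

Let $dX_r=b(X_r)dr+dW_r$ in $\R^d$, where $b$ is smooth with bounded derivatives and
\[
\langle b(x)-b(y),x-y\rangle\le K|x-y|^2 .
\]
For $g\in C_b^\infty$, It\^o's formula and synchronous coupling give
\[
\V_rg=\int_0^rP_u|\nabla P_{r-u}g|^2du,\qquad|\nabla P_tg|^2\le e^{2Kt}P_t|\nabla g|^2 .
\]
These two relations imply \eqref{eq:G}. At a given point $x$, both sides of \eqref{eq:G} are continuous in $g\in L^2(P_{r+t}(x,\cdot))$, so the inequality extends to bounded Borel functions. Thus Theorem \ref{thm:sharp} applies whenever there is an invariant probability measure. The drift need not be a gradient, and the constants do not depend on $d$. The Ornstein--Uhlenbeck process has $K=0$. The same argument covers Brownian motion with a smooth drift on a compact Riemannian manifold, where the gradient bound is that of Bakry and \'Emery (see \cite{BGL}).

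\subsection{Processes with heat kernel bounds}

Let $d$ be a metric on $\cS$ with $0<\mu(B(x,2R))\le C\mu(B(x,R))$ for all balls. Fix $\beta\ge2$ and put $\beta'=\beta/(\beta-1)$. Consider the following bounds for transition densities with respect to $\mu$, for all $t>0$ and $x,y\in\cS$:
\begin{equation}\label{eq:HK}
\frac{e^{-C(d(x,y)/t^{1/\beta})^{\beta'}}}{C\mu(B(x,t^{1/\beta}))}\le p_t(x,y)\le\frac{Ce^{-C^{-1}(d(x,y)/t^{1/\beta})^{\beta'}}}{\mu(B(x,t^{1/\beta}))}.
\end{equation}

\begin{prop}\label{prop:HK}
Assumption \ref{ass} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $(P_t)$ satisfies \eqref{eq:HK}, and so does some $\mu$-symmetric Markov transition function $(Q_t)$, which may be $(P_t)$ itself.
\item[(ii)] For some $D,\alpha>0$, $\mu(B(x,R))\asymp R^D$ for $R\le1$, and for $t\le1$
\[
p_t(x,y)\asymp t\,(t^{1/\alpha}+d(x,y))^{-D-\alpha}.
\]
\end{enumerate}
\end{prop}

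Case (i) includes uniformly elliptic operators in divergence form with bounded measurable coefficients. On the torus the coefficient matrix need not be symmetric \cite{Aro}, and in the symmetric case one may also reflect at the boundary of a bounded Lipschitz domain \cite{GS}. Further examples are sub-Laplacians on compact manifolds \cite{JS} and Brownian motion on the Sierpinski gasket and carpets \cite{BP,BB}. Case (ii) includes stable-like processes on compact $D$-sets \cite{CK}. In all these examples $p_{T/2}$ is bounded below, so the lower bound of Corollary \ref{cor:init} holds for every starting point.

As an illustration, let $L=\operatorname{div}(A\nabla)$ on the torus $\T^d$, with $A$ measurable, symmetric, bounded and uniformly elliptic. Put $\|f\|_{-1}=\sup\{\langle f,g\rangle_\mu:\En(g)\le1\}$. By the spectral theorem, the right hand side of \eqref{eq:normal} equals
\[
T\inf_{f=f_1+f_2}\big(\|f_1\|_{-1}^2+\Dn^2\En(f_2)\big).
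\]
This changes only by a bounded factor when $A$ is replaced by the identity. In terms of Fourier coefficients we therefore have, for every $f\in L^2(\T^d)$,
\[
e_{T,n}(f)^2\asymp T\Dn^2\sum_{k\in\mathbb Z^d}\frac{|k|^2}{1+\Dn^2|k|^4}\,|\hat f(k)|^2 .
\]
This order can be attained without knowing $A$. Let $f_2$ be the part of $f$ with frequencies $|k|^2\le\Dn^{-1}$, and use $\hat\Gamma_{T,n}(f_2)$. The error is controlled by \eqref{eq:AC} with $s=1$ and by $\E\,\Gamma_T(f_1)^2\le2T\|f_1\|_{-1}^2$.

For the indicator of a Lipschitz domain with nonempty boundary, \eqref{eq:HK} gives $\omega(t)\asymp\sqrt t$. The optimal error is then of exact order $\sqrt T\Dn^{3/4}$, in every dimension and for every such $A$. For the $\alpha$-H\"older function $\sum_j2^{-\alpha j}\cos(2^jx_1)$, $0<\alpha<1$, the order is $\sqrt T\Dn^{(1+\alpha)/2}$. By Corollary \ref{cor:rev}(iv), sequential sampling does not improve it.

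\subsection{Infinite dimensional diffusions}

Inequality \eqref{eq:corr} is preserved when the laws of $(X_{s-r},X_s)$ converge weakly. It also passes to functions of $X$ that are again Markov. Since the constants in Section \ref{sec:smooth} do not depend on the dimension, Assumption \ref{ass} carries over to limits of finite dimensional diffusions with a common $K$.

One example is the equation $\partial_tX=\partial_\xi^2X+b(X)+\dot W$ on $(0,1)$, with Dirichlet boundary conditions, space-time white noise and $b\in C_b^\infty(\R)$. Its Galerkin approximations have $K=\|b'\|_\infty$. Another is the asymmetric system
\[
dX_r^{(i)}=\big(pV'(X_r^{(i+1)}-X_r^{(i)})-qV'(X_r^{(i)}-X_r^{(i-1)})\big)dr+dW_r^{(i)},\quad i\in\mathbb Z,
\]
of \cite{DGP}, with $p,q\ge0$, $p+q=1$ and $V'$ smooth with bounded derivatives. Freezing the coordinates outside a finite box gives approximations with $K=2\|V''\|_\infty$. Theorem \ref{thm:main} thus applies to the stationary process of the increments $X^{(i+1)}-X^{(i)}$.

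\subsection{Two counterexamples}\label{sec:counter}

Reversibility and ellipticity do not imply any lower bound. Let $Y$ be a stationary Brownian motion on $\T=\R/2\pi\mathbb Z$, let $f(y)=2+\cos y$, and put
\[
Z_t^{(i)}=Z_0^{(i)}+W^{(i)}(A_t)\ \bmod2\pi,\qquad A_t=\int_0^tf(Y_r)\,dr,\qquad i\ge1 .
\]
Here the $W^{(i)}$ are Brownian motions, the $Z_0^{(i)}$ are uniform, and all are independent of each other and of $Y$. Then $X=(Y,Z^{(1)},Z^{(2)},\dots)$ is a diffusion on a compact space, with generator $\frac12\partial_y^2+\frac12f(y)\sum_i\partial_{z_i}^2$. It is reversible, because $Y$ is reversible and so is $Z$ given $Y$. By the law of large numbers,
\[
\lim_{N\to\infty}\frac1N\sum_{i=1}^N\cos\big(Z_T^{(i)}-Z_0^{(i)}\big)=e^{-A_T/2}\quad\text{a.s.}
\]
Hence $\Gamma_T(f)=A_T$ is a function of $X_0$ and $X_T$. So $e_{T,n}(f)=0$, although the right hand side of \eqref{eq:answer} is positive.

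The averaging of $f$ in Theorem \ref{thm:main} cannot be omitted either. Let $X_t=X_0+t$ on $\T$ with $X_0$ uniform, and let $f(x)=\cos(kx)$ and $\Dn=2\pi/k$. Then $\Gamma_T(f)=0$, whereas $\hat\Gamma_{T,n}(f)=T\cos(kX_0)$. The error is $T/\sqrt2$, while the right hand side of \eqref{eq:AC} is of order $\sqrt{T\Dn}$. In the preprint version of \cite{AC}, \eqref{eq:AC} is stated for all normal generators, and this example shows that a further restriction is needed. We use \eqref{eq:AC} only for self-adjoint $L$, and rederive it in that case in \eqref{eq:riemann}.

\section{Proofs}\label{sec:proofs}

We write $\Gamma_t=\Gamma_t(f)$, $G_\lambda=(\lambda-L)^{-1}$, $u_t=\int_0^tP_rf\,dr$ and
\begin{gather*}
D_t(g)=\int\V_tg\,d\mu,\qquad v(t)=\E\big[\Var(\Gamma_t\,|\,X_0)\big],\\
R(t)=\E\big[\Var(\Gamma_t\,|\,X_0,X_t)\big].
\end{gather*}
Both $v(t)^{1/2}$ and $R(t)^{1/2}$ are seminorms in $f$ that are bounded by $t\|f\|_\mu$. Inequalities between them therefore need only be proved for bounded $f$.

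\subsection{Three lemmas}

The first lemma reduces the problem to a single interval. The device of revealing a fine grid and counting the unobserved cells is standard, see for example \cite{HHM}.

\begin{lem}\label{lem:cells}
Let $\delta=T/N$ and $I_i=((i-1)\delta,i\delta)$, and let $\zeta_i$ be the conditional variance of $\int_{I_i}f(X_r)dr$ given $X_{(i-1)\delta}$ and $X_{i\delta}$. Let $\hat\Gamma$ be an estimator based on a sequential scheme, and let $U$ be the set of $i\le N$ for which $I_i$ contains no observation time. Then
\[
\E|\Gamma_T-\hat\Gamma|^2\ge\E\sum_{i\in U}\zeta_i .
\]
For bounded $f$ this holds under any initial distribution.
\end{lem}

\begin{proof}
We may assume that $\hat\Gamma$ is square integrable. Let $\mathcal H_i=\sigma(X_t:t\notin I_i)$ and
\[
\xi_i=\int_{I_i}f(X_r)dr-\E\Big[\int_{I_i}f(X_r)dr\,\Big|\,X_{(i-1)\delta},X_{i\delta}\Big].
\]
By the Markov property, $\E[\xi_i|\mathcal H_i]=0$ and $\E[\xi_i^2|\mathcal H_i]=\zeta_i$. Run the scheme until it first asks for a point of $I_i$. This shows that $\I_{i\in U}$, $\hat\Gamma\I_{i\in U}$ and $\I_{i\in U}\I_{j\in U}$ are $\mathcal H_i$-measurable. So are $\Gamma_T-\xi_i$ and $\xi_j$ for $j\ne i$. For $Z=\sum_{i\in U}\xi_i$ we obtain
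\[
\E[Z(\Gamma_T-\hat\Gamma)]=\E[Z^2]=\E\sum_{i\in U}\zeta_i .
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The second lemma turns a small error into small energy. It holds for every Markov process.

\begin{lem}\label{lem:mart}
Let $f$ and $\phi$ be bounded Borel functions, $x\in\cS$, $\delta>0$ and $\varepsilon^2=\E_x|\Gamma_\delta-\phi(X_\delta)|^2$. Put $w_t=P_{\delta-t}\phi-u_{\delta-t}$ for $0\le t\le\delta$. Then
\begin{equation}\label{eq:w}
P_rw_{t+r}=w_t+u_r,
\end{equation}
and for every $\tau\in[0,\delta]$ the process $\Gamma_t-w_{t+\tau}(X_t)$, $t\le\delta-\tau$, is a $\P_x$-martingale. For $M\in\mathbb N$, $r=\delta/M$ and $1\le j\le M$ define
\[
q_j(y)=\Var_y\big(\Gamma_r-w_{jr}(X_r)\big),\qquad d_j^2=P_{(j-1)r}\V_rw_{jr}(x).
\]
Then
\begin{equation}\label{eq:energy}
\sum_{j=1}^MP_{(j-1)r}q_j(x)\le\varepsilon^2,\qquad\Big(\sum_{j=1}^Md_j^2\Big)^{1/2}\le\varepsilon+\sqrt{\delta r}\,\|f\|_\infty .
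\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{eq:w} follows from $P_ru_t=u_{t+r}-u_r$. Together with the Markov property it gives the martingale property. For $\tau=0$ the martingale has terminal value $\Gamma_\delta-\phi(X_\delta)$, and its increment over $[(j-1)r,jr]$ has variance $P_{(j-1)r}q_j(x)$. This proves the first bound. Since $|\Gamma_r|\le r\|f\|_\infty$, we have $(\V_rw_{jr})^{1/2}\le q_j^{1/2}+r\|f\|_\infty$. The second bound follows from Minkowski's inequality and $Mr^2=\delta r$.
\end{proof}

The third lemma compares $v$ with the resolvent.

\begin{lem}\label{lem:res}
Grant Assumption \ref{ass}, and let $f\in L^2(\mu)$, $0<t\le h_0$ and $\lambda>0$. Then
\begin{align}
v(t)&\le2\kappa(2+\lambda t)^2\,t\,\En(G_\lambda f),\label{eq:resA}\\
\En(G_\lambda f)&\le9\lambda\,v(t)\qquad\text{if }\lambda t\ge\log(8\kappa).\label{eq:resB}
\end{align}
\end{lem}

\begin{proof}
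Integrating \eqref{eq:A1} with $s=h=t$ gives $D_t(g)\le\kappa(t/r)D_r(g)$, and this extends to all $g\in L^2(\mu)$. Write $|g|_\En=\En(g)^{1/2}$. For $g\in\dom(L)$, letting $r\to0$ and using \eqref{eq:D} yields
\begin{equation}\label{eq:intP}
\int_0^t|P_sg|_\En^2\,ds\le\kappa t\,|g|_\En^2 .
\end{equation}
Now take $g=G_\lambda f$. From $f=\lambda g-Lg$ we get
\[
u_r=\lambda\int_0^rP_sg\,ds+g-P_rg .
\]
By \eqref{eq:v}, $v(t)^{1/2}$ is the $L^2(0,t)$-norm of $r\mapsto\sqrt2\,|u_r|_\En$. By \eqref{eq:intP}, the three terms contribute at most $\lambda t$, $1$ and $1$ times $\sqrt{2\kappa t}\,|g|_\En$. This is \eqref{eq:resA}.

For \eqref{eq:resB}, use the identity
\[
g=e^{-\lambda s}u_s+\lambda\int_0^se^{-\lambda r}u_r\,dr+e^{-\lambda s}P_sg .
\]
Apply $|\cdot|_\En$ and take the root mean square over $s\in[t/2,t]$. By \eqref{eq:v}, \eqref{eq:intP} and the Cauchy--Schwarz inequality,
\[
|g|_\En\le\sqrt{v(t)/t}+\tfrac12\sqrt{\lambda v(t)}+e^{-\lambda t/2}\sqrt{2\kappa}\,|g|_\En .
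\]
If $\lambda t\ge\log(8\kappa)$, then $1/t\le\lambda$ and the last term is at most $|g|_\En/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:init}}

\begin{proof}
The error of $\hat\Gamma_{T,n}(f_{\Dn})$ is a sum of $n$ martingale differences, each of variance $v(\Dn)$. Hence
\begin{equation}\label{eq:nv}
\|\Gamma_T-\hat\Gamma_{T,n}(f_{\Dn})\|_{L^2(\P)}^2=n\,v(\Dn),
\end{equation}
and the upper bound is \eqref{eq:resA} with $t=\Dn$ and $\lambda=1/\Dn$.

For the lower bound put $\delta=\Dn/3$. Given $n+1$ observation times, at least $n$ of the $3n$ intervals $I_i$ contain none of them. By Lemma \ref{lem:cells}, the squared error of any estimator is at least $nR(\delta)$. Let $h=\delta/(\ell+2)$. The main step is to show that
\begin{equation}\label{eq:key}
v(h/2)\le8\kappa R(\delta).
\end{equation}

Let $f$ be bounded, and fix $x$ and a bounded $\phi$. Apply Lemma \ref{lem:mart} with $M=(\ell+2)m$, so that $r=h/m$. We use the delayed martingale $N_t=\Gamma_t-w_{t+\ell h}(X_t)$, $0\le t\le2h$. Let $m<i\le2m$ and $j=i+\ell m$. By \eqref{eq:A2} and \eqref{eq:energy},
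\begin{align*}
\E_x(N_{ir}-N_h)^2&=\sum_{k=m+1}^iP_{(k-1)r}q_{k+\ell m}(x)\\
&\le\kappa\sum_{k=m+1}^iP_{(k+\ell m-1)r}q_{k+\ell m}(x)\le\kappa\varepsilon^2 .
\end{align*}
By \eqref{eq:A1} with $s=ir$,
\[
\Var_x\big(w_{jr}(X_{ir})\big)\le\kappa m\,d_j^2 .
\]
Now
\[
\Gamma_{ir}-\Gamma_h=(N_{ir}-N_h)+w_{jr}(X_{ir})-w_{(\ell+1)h}(X_h).
\]
Take conditional variances given the path up to time $h$, which removes the last term. With $V_t(y)=\Var_y(\Gamma_t)$ we obtain
\[
P_hV_{ir-h}(x)\le2\kappa\varepsilon^2+2\kappa m\,d_j^2 .
\]
Average over the $m$ values of $i$, use \eqref{eq:energy} and let $m\to\infty$. Since $t\mapsto P_hV_t(x)$ is continuous,
\[
\frac1h\int_0^hP_hV_t(x)\,dt\le4\kappa\,\E_x|\Gamma_\delta-\phi(X_\delta)|^2 .
\]
For each $x$ choose $\phi=\Phi(x,\cdot)$, where $\Phi(X_0,X_\delta)$ is a bounded version of $\E[\Gamma_\delta|X_0,X_\delta]$. Integrating with respect to $\mu$ gives $h^{-1}\int_0^hv(t)dt\le4\kappa R(\delta)$. As $v$ is nondecreasing by \eqref{eq:v}, this proves \eqref{eq:key}.

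It remains to pass to the resolvent. Put $\theta=\log(8\kappa)$, $t_1=h/2$, $t_2=\theta\Dn\le h_0$ and $\lambda_1=\theta/t_1$. We apply \eqref{eq:resB} to $(1/\Dn,t_2)$, then \eqref{eq:resA} to $(\lambda_1,t_2)$, and then \eqref{eq:resB} to $(\lambda_1,t_1)$. With constants depending only on $\kappa$ and $\ell$, this gives
\[
\Dn\En(G_{1/\Dn}f)\lesssim v(t_2)\lesssim\Dn\En(G_{\lambda_1}f)\lesssim v(t_1)\lesssim R(\delta).
\]
Multiplying by $n$ proves the theorem.

For Corollary \ref{cor:init}, note that $\eta P_t\ge p\mu$ for all $t\ge T/2$. At least $n$ of the intervals $I_i$ begin at or after $T/2$, and none contains a point $k\Dn$. Each of them has $\E\zeta_i\ge pR(\delta)$, which gives the lower bound. If $\eta\le p'\mu$, then the law of the path is at most $p'\P$, which gives the upper bound.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rev}}

\begin{proof}
Let $\rho$ be the spectral measure of $f$ for $-L$, and put
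\[
\psi(t)=\int\frac{t\lambda}{(1+t\lambda)^2}\,\rho(d\lambda).
\]
Theorem \ref{thm:main} gives $e_{T,n}(f)^2\asymp T\Dn\psi(\Dn)$ for small $\Dn$. Also $\omega(t)\asymp\int\min(1,t\lambda)\rho(d\lambda)$. Comparing integrands shows that
\begin{equation}\label{eq:psi}
\psi(t)\lesssim\omega(t)\lesssim\sum_{j\ge0}\psi(2^{-j}t),\qquad\psi(2^{-j}t)\le2^j\psi(t).
\end{equation}
Next we bound the error of the plain Riemann sum. By \eqref{eq:v}, $nv(\Dn)\lesssim T\Dn\omega(\Dn)$. Summing the covariances, and using $0\le1-(1-e^{-z})/z\le\min(1,z)$ for $z>0$, we find
\[
\|\hat\Gamma_{T,n}(f-f_{\Dn})\|_{L^2(\P)}^2\le T\Dn\int_{(0,\infty)}\frac{2\min(1,\Dn\lambda)^2}{1-e^{-\Dn\lambda}}\,\rho(d\lambda).
\]
Together with \eqref{eq:nv} this yields
\begin{equation}\label{eq:riemann}
\|\Gamma_T-\hat\Gamma_{T,n}(f)\|_{L^2(\P)}^2\lesssim T\Dn\,\omega(\Dn),
\end{equation}
which contains \eqref{eq:AC}.

Part (i) follows from \eqref{eq:psi} with $t=T/n$, from \eqref{eq:riemann} and from the monotonicity of $\omega$.

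For (ii), fix $n_0$ so large that Theorem \ref{thm:main} applies for $n\ge n_0$. The sum
\[
\sum_{n\ge n_0}n^{s-1}\frac{T\lambda/n}{(1+T\lambda/n)^2}
\]
is bounded for $\lambda\le1$ and of exact order $\lambda^s$ for $\lambda\ge1$. Integrating with respect to $\rho$ gives the claim.

For (iii), split the sum in \eqref{eq:psi} at $j=J$. For small $t$ this gives $t^s\lesssim2^J\psi(t)+2^{-Js}t^s$. Choosing $J$ large shows that $\psi(t)\gtrsim t^s$. The upper bound is \eqref{eq:riemann}.

For (iv), apply Lemma \ref{lem:cells} with $N=Mn$. By (iii), applied to a single interval, $\E\zeta_1=R(\delta)\gtrsim\delta^{2+s}$. Moreover,
\[
\E\zeta_1^2\le\E|\Gamma_\delta-\delta f(X_0)|^4\lesssim\delta^{4+2s}.
\]
So $\E\zeta_1^2\le AR(\delta)^2$ for some constant $A$ and all small $\delta$. Put $\tau=AR(\delta)$. At most $2n$ intervals contain an observation time, and $\min(\zeta,\tau)\ge\zeta-\zeta^2/(4\tau)$. Therefore
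\[
\E\sum_{i\in U}\zeta_i\ge Mn\,\E\min(\zeta_1,\tau)-2n\tau\ge n\big(\tfrac34M-2A\big)R(\delta).
\]
For $M=\lceil4A\rceil$ the right hand side is $\gtrsim T\Dn^{1+s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

\begin{proof}
We write $\sd$ for the standard deviation under $\P_x$. Suppose that $\kappa_*<\infty$. Apply Lemma \ref{lem:mart} to the homogeneous process $(t,X_t)$ started at $(0,x)$, with $\phi$ a bounded version of $\E_x[\Gamma_\delta|X_\delta]$. We write $w_t(X_t)$ for $w_t(t,X_t)$. The martingale $\Gamma_t-w_t(X_t)$ has standard deviation at most $\varepsilon$, and the definition of $\kappa_*$ gives $\Var_x(w_{jr}(X_{jr}))\le\kappa_*Md_j^2$. By Minkowski's inequality and \eqref{eq:energy},
\[
\Big(\frac1M\sum_{j=1}^M\Var_x(\Gamma_{jr})\Big)^{1/2}\le\varepsilon+\sqrt{\kappa_*}\big(\varepsilon+\sqrt{\delta r}\,\|f\|_\infty\big).
\]
Letting $M\to\infty$ proves the first inequality.

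Conversely, suppose that $C_*<\infty$. Fix $g$ and $0<r\le t\le\delta$, and put $s=t-r$. Consider the martingale $m_u=P_{t-u}g(X_u)$, $s\le u\le t$, and let
\[
\vartheta^2=\E_x(m_t-m_s)^2=P_{t-r}\V_rg(x).
\]
For $0<a<r/2$, let $\chi$ be the continuous function that vanishes outside $(s,t)$, equals one on $[s+a,t-a]$ and is linear in between. Take $f(u,y)=\chi'(u)P_{t-u}g(y)$ for $u\in(s,t)$, and $f=0$ otherwise. Since $\int|\chi'|=2$, we have for all $u\le\delta$
\[
\|\Gamma_u-\chi(u)m_s\|_{L^2(\P_x)}=\Big\|\int_0^u\chi'(z)(m_z-m_s)\,dz\Big\|_{L^2(\P_x)}\le2\vartheta .
\]
In particular, the estimator $\phi=0$ has error at most $2\vartheta$, while $\sd(\Gamma_u)\ge\sd(m_s)-2\vartheta$ on $[s+a,t-a]$. The definition of $C_*$ gives, as $a\to0$,
\[
\sqrt{r/\delta}\,\big(\sd(m_s)-2\vartheta\big)\le2\sqrt{C_*}\,\vartheta .
\]
Hence $\V_tg(x)^{1/2}\le\sd(m_s)+\vartheta\le(3+2\sqrt{C_*})\sqrt{\delta/r}\,\vartheta$.
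\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Write $s=r_0+kr$ with $0\le r_0<r$ and $k\ge1$. By \eqref{eq:total},
\[
\V_sg=\V_{r_0}(P_{s-r}P_{r-r_0}g)+\sum_{i=0}^{k-1}P_{r_0+ir}\V_r(P_{(k-1-i)r}g).
\]
By \eqref{eq:G} and $\V_{r_0}(P_{r-r_0}g)\le\V_rg$, each term is at most $e^{2Ks}P_{s-r}\V_rg$. There are $k+1\le3h/r$ terms, so Assumption \ref{ass} holds as claimed.

To prove \eqref{eq:sharp}, let $f$ be bounded and apply Lemma \ref{lem:mart} with $\delta=\Dn$ and $M=2m$. Let $i<j$ and $t=(j-i)r$. By \eqref{eq:w}, $u_t=P_tw_{jr}-w_{ir}$. The triangle inequality for the seminorm $g\mapsto(P_{(i-1)r}\V_rg(x))^{1/2}$ and \eqref{eq:G} give
\[
P_{(i-1)r}\V_ru_t(x)\le(e^{Kt}d_j+d_i)^2\le(1+e^{2K\Dn})(d_i^2+d_j^2).
\]
Pair each $i\le m$ with $j=2m+1-i$ and sum. Then choose $\phi=\Phi(x,\cdot)$ as in the proof of \eqref{eq:key} and integrate over $x$. By \eqref{eq:energy},
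\[
\sum_{i=1}^mD_r(u_{(2i-1)r})\le(1+e^{2K\Dn})\big(R(\Dn)^{1/2}+\sqrt{\Dn r}\,\|f\|_\infty\big)^2 .
\]
By \eqref{eq:D},
\[
D_r(u_t)=2\int_0^r\En(u_{t+z}-u_z)\,dz=2r\En(u_t)+o(r),
\]
uniformly in $t\le\Dn$. As $m\to\infty$, the sum above therefore converges to $\int_0^{\Dn}\En(u_t)dt=v(\Dn)/2$. Since $e_{T,n}(f)^2\ge nR(\Dn)$ by Lemma \ref{lem:cells}, \eqref{eq:sharp} follows from \eqref{eq:nv}.

Now let $f\in\dom(L)$. Then $u_t/t\to f$ in the graph norm, so that $v(\Dn)=\frac23\Dn^3\En(f)+o(\Dn^3)$. By \eqref{eq:sharp},
\[
\liminf_{n\to\infty}\Dn^{-2}e_{T,n}(f)^2\ge T\En(f)/6 .
\]
For the matching upper bound, let $S(t)=(k+\frac12)\Dn-t$ on $[k\Dn,(k+1)\Dn)$, and let $M^f$ be the martingale from the appendix. Integration by parts gives
\[
\Gamma_T-\hat\Theta_{T,n}(f)=\int_0^TS(t)\,dM_t^f+\int_0^TS(t)\,Lf(X_t)\,dt .
\]
The first term has variance $2\En(f)\int_0^TS(t)^2dt=T\Dn^2\En(f)/6$. The function $S$ integrates to zero over each sampling interval, so the second term has norm at most
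\[
T\Dn\sup_{t\le\Dn}\|Lf(X_t)-Lf(X_0)\|_{L^2(\P)}=o(\Dn).
\]
This proves both limits for $f\in\dom(L)$.

If $L$ is self-adjoint, then $\omega(t)\le2t\En(f)$. By \eqref{eq:riemann}, $\Dn^{-1}e_{T,n}(f)$ and $\Dn^{-1}\|\Gamma_T-\hat\Theta_{T,n}(f)\|_{L^2(\P)}$ are then seminorms in $f$ that are bounded by $C\sqrt{T\En(f)}$. The limits extend to $\mathcal D^1(L)$ by density.
\end{proof}

\subsection{Proof of Proposition \ref{prop:HK}}

\begin{proof}
(i) Let $\V^Q$ be the variance operator and $q_t$ the density of $(Q_t)$. By doubling there is $D>0$ with $\mu(B(x,\theta R))\le C\theta^D\mu(B(x,R))$ for $\theta\ge1$. By \eqref{eq:HK} there is $a\ge1$ such that
\[
q_{r/a}\le Cp_r,\qquad p_s\le C\theta^{D/\beta}p_{\theta s}\quad\text{for }\theta\ge a .
\]
The first inequality gives $\V^Q_{r/a}g\le C\V_rg$. The second gives \eqref{eq:A2} for every $\ell\ge2a$.

We first show that there is $\Lambda>1$ such that for all balls $B=B(x,R)$ and $0<r\le R^\beta$
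\begin{equation}\label{eq:PI}
\int_B(g-g_B)^2d\mu\le C\frac{R^\beta}r\int_{\Lambda B}\V_r^Qg\,d\mu ,
\end{equation}
where $g_B$ is the mean of $g$ over $B$. This is a discrete version of an argument of Kusuoka and Stroock \cite{KS}. Put $B'=\Lambda B$ and
\[
Hg=Q_r(\I_{B'}Q_rg)+(Q_r\I_{\cS\setminus B'})\,g .
\]
Then $H$ is a symmetric Markov operator, and $\langle g,(I-H)g\rangle_\mu=\int_{B'}\V_r^Qg\,d\mu$. Let $k=\lceil R^\beta/r\rceil$ and $t=2kr\in[2R^\beta,4R^\beta]$. Since $1-z^k\le k(1-z)$ on $[-1,1]$,
\[
\frac12\iint(g(y)-g(z))^2H^k(y,dz)\mu(dy)\le k\int_{B'}\V_r^Qg\,d\mu .
\]
The kernel $H^k$ dominates the $2k$-step kernel of the $Q_r$-chain that is killed when it lies outside $B'$ at an odd step. Decomposing at the killing time, the density of this kernel at $(y,z)$ is at least
\[
q_t(y,z)-\sup\{q_u(w,z):w\notin B',\ 0<u\le t\}.
\]
For $y,z\in B$ the first term is at least $c/\mu(B)$. By \eqref{eq:HK} and doubling, the second is at most
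\[
\frac C{\mu(B)}\sup\big\{(1+\xi)^De^{-\xi^{\beta'}/C}:\xi\ge(\Lambda-1)/4\big\}.
\]
This is less than $c/(2\mu(B))$ for large $\Lambda$, and \eqref{eq:PI} follows.

Now let $r\le h\le s\le2h$ and $B_i=B(x,2^ih^{1/\beta})$, $i\ge0$. We have
\begin{gather*}
p_s(x,\cdot)\le\frac C{\mu(B_0)}\sum_{i\ge0}e^{-c2^{i\beta'}}\I_{B_i},\\
\int_{B_i}(g-g_{B_0})^2d\mu\le4\frac{\mu(B_i)}{\mu(B_0)}\int_{B_i}(g-g_{B_i})^2d\mu .
\end{gather*}
Using \eqref{eq:PI} with $r/a$ in place of $r$, we obtain
\[
\V_sg(x)\le C\frac hr\sum_{i\ge0}\frac{2^{i(D+\beta)}e^{-c2^{i\beta'}}}{\mu(B_0)}\int_{\Lambda B_i}\V_rg\,d\mu .
\]
The time $t=s+\ell h-r$ lies in $[\ell h,(\ell+2)h]$. For $y\in\Lambda B_i$, \eqref{eq:HK} gives
\[
p_t(x,y)\ge\frac{c_\ell}{\mu(B_0)}\exp\big(-C\Lambda^{\beta'}\ell^{-\beta'/\beta}2^{i\beta'}\big).
\]
Choose $\ell\ge2a$ with $C\Lambda^{\beta'}\ell^{-\beta'/\beta}\le c/2$. Then the $i$-th summand is at most $c_\ell^{-1}2^{i(D+\beta)}e^{-c2^{i\beta'}/2}P_t\V_rg(x)$. These bounds are summable in $i$, which proves \eqref{eq:A1}.

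(ii) Take $\ell=1$ and $h_0=1/3$, so that \eqref{eq:A2} is immediate. Let $t=s+h-r\in[h,3h]$ and $B=B(x,h^{1/\alpha})$. Then
\[
P_t\V_rg(x)=\frac12\iiint(g(y)-g(y'))^2p_t(x,z)p_r(z,y')p_r(z,y)\,\mu(dz)\mu(dy')\mu(dy).
\]
Restrict the integral to $y'\in B$ and $z\in B(y',r^{1/\alpha})$. There,
\[
p_t(x,z)\gtrsim\frac1{\mu(B)},\qquad p_r(z,y')\gtrsim\frac1{\mu(B(y',r^{1/\alpha}))},\qquad p_r(z,y)\gtrsim\frac rh\,p_s(x,y).
\]
Since $\int(g(y)-g(y'))^2p_s(x,y)\mu(dy)\ge\V_sg(x)$ for every $y'$, we conclude that $P_t\V_rg(x)\gtrsim(r/h)\V_sg(x)$.
\end{proof}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix. Variances and semigroups}

The variance of $g$ under a probability measure $\nu$ is $\inf_c\int(g-c)^2d\nu$. Hence $\nu\le C\nu'$ implies $\Var_\nu(g)\le C\Var_{\nu'}(g)$. The law of total variance reads
\begin{equation}\label{eq:total}
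\V_{s+r}g=P_s\V_rg+\V_s(P_rg).
\end{equation}

Because the paths are right continuous, $(P_t)$ is a strongly continuous contraction semigroup on $L^2(\mu)$. Therefore $\En\ge0$, and $\En^{1/2}$ is a seminorm on $\dom(L)$ that is continuous in the graph norm. For $g\in\dom(L)$,
\begin{equation}\label{eq:D}
D_t(g)=\|g\|_\mu^2-\|P_tg\|_\mu^2=2\int_0^t\En(P_sg)\,ds .
\end{equation}
For $f\in L^2(\mu)$ we have $u_t\in\dom(L)$ and $Lu_t=P_tf-f$, so $t\mapsto u_t$ is continuous in the graph norm. By stationarity,
\[
v(t)=\E\,\Gamma_t^2-\|u_t\|_\mu^2=2\int_0^t\langle f,u_s\rangle_\mu\,ds-\|u_t\|_\mu^2 .
\]
Differentiating gives $v'(t)=2\langle u_t,f-P_tf\rangle_\mu$, that is,
\begin{equation}\label{eq:v}
v(t)=2\int_0^t\En(u_s)\,ds .
\end{equation}
Finally, for $f\in\dom(L)$ the process $M_t^f=f(X_t)-f(X_0)-\int_0^tLf(X_r)dr$ is a martingale with stationary increments. Its variance is thus linear in $t$, and letting $t\to0$ identifies it as $2t\En(f)$.

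\end{document}
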